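\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Optimal time for the BBM regularization]{On the optimal time of validity of the Benjamin-Bona-Mahony regularization for rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the long-wave limit $\ep\to0$, the Benjamin-Bona-Mahony equation (BBM) is known to approximate the Korteweg-de Vries equation (KdV) for $H^1$ data and for times of order $\log\frac1\ep$. We prove the approximation for every $L^2$ datum, and on algebraically long intervals for data in $H^s$ with any $s>0$. For small $s\geq0$ we determine the interval exactly: the approximation holds for all $H^s$ data up to time $T_\ep$ if and only if $T_\ep=O(\ep^{-8s/(1-2s)})$. The obstruction comes from very short waves. For every $0\leq s<\frac12$, they can transfer a fixed fraction of their energy to long waves on this time scale, and the BBM solution then diverges in every Sobolev norm.
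\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Benjamin-Bona-Mahony equation (BBM)
\begin{equation}\label{BBM}
(1-\pa_X^2)\pa_\tau U+\pa_X(U+U^2)=0,\qquad U=U(\tau,X):\R\times\R\to\R,
\end{equation}
was put forward in \cite{Per,BBM} as a substitute for the Korteweg-de Vries equation (KdV) in the description of long water waves. It is designed to have the same long waves as the KdV and to make short waves harmless. Its dispersion relation $\omega(\xi)=\frac{\xi}{1+\xi^2}$ is bounded, and it is an ordinary differential equation in $L^2$. It is globally well-posed in $H^s$ for $s\geq0$ \cite{BT} and ill-posed for $s<0$ \cite{Pan}.

The two models are compared through the long-wave scaling
\begin{equation}\label{scaling}
U(\tau,X)=\ep^2u_\ep\big(\ep^3\tau,\ep(X-\tau)\big).
\end{equation}
It turns \eqref{BBM} into the rescaled equation ($\textup{BBM}_\ep$)
\begin{equation}\label{BBMe}
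\pa_tu_\ep+M_\ep\big(\pa_x^3u_\ep+\pa_x(u_\ep^2)\big)=0,\qquad M_\ep:=(1-\ep^2\pa_x^2)^{-1},
\end{equation}
whose formal limit is the KdV
\begin{equation}\label{KdV}
\pa_tw+\pa_x^3w+\pa_x(w^2)=0.
\end{equation}
The basic question is for which data, and for how long, $u_\ep$ stays close to $w$.

Bona, Pritchard and Scott \cite{BPS} proved convergence on bounded time intervals for $H^5$ data. Hong, Jang and Yang \cite{HJY} reached the energy space. For a common datum with $\|u_0\|_{H^1}\leq R$, they showed that
\begin{equation}\label{HJY}
\|u_\ep(t)-w(t)\|_{L^2}\ls_R\ep^{\frac25}e^{C_R|t|},
\end{equation}
which gives convergence on intervals of length $\sim\log\frac1\ep$. They left open the case $s<1$, where the conservation laws of the BBM no longer control any norm of the solution.

Rough KdV limits have since been obtained for the good Boussinesq equation \cite{HJ1,HG}, the Fermi-Pasta-Ulam system \cite{HJ2,KL} and the intermediate long wave equation \cite{CHLO}. In particular, Harrop-Griffiths \cite{HG} reached the optimal regularity for the good Boussinesq equation. The time intervals in these works are bounded or logarithmically long.

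\subsection{Main results}
In this paper, we treat the whole well-posedness range of the BBM, and we find the exact time of validity at its rough end. Throughout, $u_\ep$ and $w$ denote the solutions to \eqref{BBMe} and \eqref{KdV} with the same real-valued initial datum $u_0$. For $0\leq s<\frac12$, set
$$\gamma(s):=\frac{8s}{1-2s}.$$

\begin{theorem}[Optimal interval of validity]\label{thm1}
There exists $s_0>0$ such that for $0\leq s\leq s_0$ and any family of times $T_\ep>0$, the following are equivalent.
\begin{enumerate}
\item[$(a)$] For every $u_0\in H^s$, $\displaystyle\lim_{\ep\to0}\sup_{|t|\leq T_\ep}\|u_\ep(t)-w(t)\|_{L^2}=0$.
\item[$(b)$] $T_\ep=O(\ep^{-\gamma(s)})$ as $\ep\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
$(i)$ The case $s=0$ says that the BBM regularization is valid on every bounded time interval for every $L^2$ datum. It also says that no growing family of intervals works for all $L^2$ data.\\
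$(ii)$ Since $H^s\subset H^{s_0}$ for $s\geq s_0$, the interval of validity is at least a negative power of $\ep$ for every $s>0$. This improves the logarithmic interval from \eqref{HJY} also when $s=1$.
\end{remark}

The second result is uniform on bounded sets and comes with a rate.

\begin{theorem}[Uniform error estimate]\label{thm2}
There exists $c_0>0$ with the following property. Let $0\leq s\leq s_0$, $R\geq1$ and $0<\ep\leq\ep_0(R)$. If $\|u_0\|_{H^s}\leq R$ and
\begin{equation}\label{Tstar}
|t|\leq c_0T_*,\qquad T_*:=R^{-\frac{2}{1-2s}}\ep^{-\gamma(s)},
\end{equation}
then
$$\|u_\ep(t)\|_{L^2}\leq2R,\qquad\|u_\ep(t)-w(t)\|_{H^{-1}}\ls_R\ep^{\frac1{10}},\qquad\|u_\ep(t)-w(t)\|_{L^2}\ls_{R,s}\ep^{\frac s{20}}.$$
\end{theorem}

The third result shows what can happen beyond this time.

\begin{theorem}[Breakdown of the BBM regularization]\label{thm3}
There exist $\varphi\in C_c^\infty(\R)$ and $\ep_1>0$ with the following property. Let $0<\ep\leq\ep_1$, $T\geq\ep$ and $\|w_0\|_{H^1}\leq\ep^{-1}$, and take
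\begin{equation}\label{baddata}
u_0(x)=w_0(x)+\ep^{-2}\varphi(T\ep^{-4}x).
\end{equation}
Then, for every $k\geq0$,
\begin{equation}\label{explosion}
\sup_{0\leq t\leq T}\|u_\ep(t)\|_{H^{-k}}\gtrsim_kT^{\frac12}\ep^{-3}\qquad\textup{and}\qquad\frac1T\int_0^T\int_{-1}^1u_\ep^2\,dxdt\gtrsim\ep^{-4}.
\end{equation}
\end{theorem}

\begin{remark}
$(i)$ The perturbation in \eqref{baddata} satisfies
\begin{equation}\label{pertsize}
\|\ep^{-2}\varphi(T\ep^{-4}\cdot)\|_{H^s}\ls\ep^{-4s}T^{s-\frac12}=\big(T\ep^{\gamma(s)}\big)^{s-\frac12},\qquad0\leq s<\tfrac12.
\end{equation}
This is at most $R$ when $T=C_sT_*$. Hence the time \eqref{Tstar} is optimal in both $\ep$ and $R$.\\
$(ii)$ In the variables of \eqref{BBM}, the second bound in \eqref{explosion} says that the amplitude is of order one at the place where the KdV predicts a wave of height $\ep^2$. The first bound is the largest that conservation of $\|U\|_{H^1}$ allows.
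\end{remark}

\begin{remark}[What remains open here]
The number $s_0$ is effective but small, and we do not compute it. For $s_0<s<\frac12$, our results only place the optimal exponent between $\gamma(s_0)$ and $\gamma(s)$. The linear symbols of \eqref{BBMe} and \eqref{KdV} differ by $O(\ep^2\xi^5)$, so one does not expect to go past the time $\ep^{-2}$. Theorem \ref{thm3} shows that this time cannot be reached when $s<\frac16$. We conjecture that the optimal exponent is $\min\{\gamma(s),2\}$.
\end{remark}

\subsection{Ideas of the proof}
Short waves in the BBM are slow, but they are still nonlinear. If $U=V(\frac\tau N,NX)$ with $N\gg1$, then \eqref{BBM} formally reduces to
\begin{equation}\label{KG}
\pa_\sigma\pa_YV=V+V^2,
\end{equation}
a Klein-Gordon equation in light-cone coordinates. This limit was found formally by Manna and Merle \cite{MM}; see \cite{CEHS} for other short-wave effects in the BBM. A wave of unit height and width $N^{-1}$ evolves on the time scale $\tau\sim N$, that is, $t\sim T=\ep^3N$. In the variables of \eqref{BBMe}, its $H^s$ norm is given by \eqref{pertsize}. This is the origin of $\gamma(s)$.

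Large solutions of \eqref{KG} can blow up, while solutions of \eqref{BBM} cannot. We prove Theorem \ref{thm3} by running a blow-up argument of Kaplan's type \cite{Kap} directly on \eqref{BBM}. The only way for the solution to escape the resulting Riccati inequality is to emit a long wave of mass $\sim N$.

For the positive results, we first show that nothing of this kind happens earlier (Proposition \ref{prop:uniform}). A normal form transformation \cite{Sha} and Strichartz estimates control the frequencies near $N$ on the whole interval $|\tau|\leq N$. The Hamiltonian, with its roughest cubic term removed, then controls the $L^2$ norm. Splitting at a time-dependent frequency goes back, for the BBM, to Bona and Tzvetkov \cite{BT}, and normal forms were used for smooth solutions of fractional BBM equations in \cite{Nil}.

Next, a second normal form, in the spirit of \cite{BIT}, shows that every $L^2$-bounded solution of the $\textup{BBM}_\ep$ is close in $H^{-1}$ to an approximate solution of the KdV. This computation is made at fixed time. It therefore avoids the degeneracies of the symbol which restrict the bilinear estimates of \cite{HJY} to $s\geq1$.

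Finally, the errors have to be propagated without an exponential loss. We prove that on $L^2$ balls the KdV flow is Lipschitz in $H^{-1}$, with a constant that grows polynomially (Proposition \ref{prop:stab}). It is classical that squared eigenfunctions of the Lax operator solve the adjoint linearized KdV \cite{GGKM,Sac}. As in \cite{KV}, we work with Green's functions, so that no spatial decay enters the estimates. The two relevant Green's functions can be exponentially large in time, but their product is not. A quantitative form of a lemma of de Branges \cite{dB} then shows that near each energy one of them is polynomially bounded.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the tools. In Section \ref{sec:stab} we prove the polynomial stability of the KdV flow, and in Section \ref{sec:uniform} the uniform bound for the $\textup{BBM}_\ep$. The main theorems are proved in Section \ref{sec:main}. Appendix \ref{app} contains the proof of the complex-analytic lemma.

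\subsection{Notations}
We write $A\ls B$ if $A\leq CB$, and subscripts indicate the dependence of $C$. We set $\la x\ra=(1+x^2)^{1/2}$ and $\D=\pa_X(1-\pa_X^2)^{-1}$, so that \eqref{BBM} reads $\pa_\tau U+\D(U+U^2)=0$. Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Let $P_{\leq\lambda}$ have symbol $\chi(\xi/\lambda)$, and put $P_{>\lambda}=1-P_{\leq\lambda}$ and $P_\lambda=P_{\leq\lambda}-P_{\leq\lambda/2}$. We abbreviate $U_\lambda=P_\lambda U$, and so on. The Fourier transform is unitary, and
$$B_b(f,g)(x):=\frac1{2\pi}\iint b(\xi_1,\xi_2)\hat f(\xi_1)\hat g(\xi_2)e^{ix(\xi_1+\xi_2)}\,d\xi_1d\xi_2,$$
so that $B_1(f,g)=fg$. Our equations are invariant under the simultaneous reflection of time and space, so the proofs only treat positive times.

\section{Preliminaries}\label{sec:prelim}

We begin with the known facts about the two flows that will be used.

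\begin{lemma}[Known results]\label{lem:known}
$(1)$ \cite{BBM,BT} For $s\geq0$ and $T>0$, the solution map of \eqref{BBM} is continuous from $H^s$ to $C([-T,T];H^s)$. Solutions in $H^1$ conserve $\|U\|_{H^1}$ and $\int\frac12U^2+\frac13U^3\,dX$.

\noindent$(2)$ \cite{Kato,Bou,KPV} The KdV flow $\Phi_t$ is globally defined on $L^2$. It is continuous in $t$ and smooth in the datum. It conserves the $L^2$ norm and preserves $H^k$, $k\in\mathbb N$, and the Schwartz class. On each unit time interval, the solution is bounded in terms of its $L^2$ norm in a Bourgain space $X^{0,b}$ with $b>\frac12$, and hence in $L^8_{t,x}$.

\noindent$(3)$ \cite{KVZ,KT} For $0\leq s<1$, $\sup_{t\in\R}\|\Phi_tu_0\|_{H^s}\leq C(s,\|u_0\|_{H^s})$.
\end{lemma}

Both of our normal forms are built from the symbol
\begin{equation}\label{ndef}
n_\ep(\xi_1,\xi_2):=\frac{\la\ep\xi_1\ra^2\la\ep\xi_2\ra^2}{\xi_1\xi_2\big(3+\ep^2(\xi_1^2+\xi_1\xi_2+\xi_2^2)\big)},\qquad|n_\ep|\ls\frac{\min_j\la\ep\xi_j\ra^2}{|\xi_1\xi_2|}.
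\end{equation}

\begin{lemma}[Normal form identity]\label{lem:nf}
Let $a$ be a bounded symmetric symbol such that $b=an_\ep$ is bounded. If $u$ is an $H^\infty$ solution of \eqref{BBMe}, then
$$(\pa_t+M_\ep\pa_x^3)B_b(u,u)=-M_\ep\pa_xB_a(u,u)-2B_b\big(u,M_\ep\pa_x(u^2)\big).$$
Likewise, if $b=an_1$ is bounded and $U$ is an $H^\infty$ solution of \eqref{BBM}, then
$$(\pa_\tau+\D)B_b(U,U)=-\D B_a(U,U)-2B_b\big(U,\D(U^2)\big).$$
\end{lemma}

\begin{proof}
Let $\xi=\xi_1+\xi_2$. Since $\omega(\xi_1)+\omega(\xi_2)=\xi(1+\xi_1\xi_2)\la\xi_1\ra^{-2}\la\xi_2\ra^{-2}$, we have
$$\omega(\xi_1)+\omega(\xi_2)-\omega(\xi)=\frac{\xi\xi_1\xi_2(3+\xi_1^2+\xi_1\xi_2+\xi_2^2)}{\la\xi\ra^2\la\xi_1\ra^2\la\xi_2\ra^2}=\frac{\omega(\xi)}{n_1(\xi_1,\xi_2)}.$$
The second identity follows by the product rule, and the first follows from it by \eqref{scaling}.
\end{proof}

For $\lambda\geq100$ and $|\xi|\sim\lambda$, we have $|\omega''(\xi)|\sim\lambda^{-3}$. By van der Corput's lemma, the kernel of $e^{-\tau\D}P_\lambda$ is $O(\lambda^{3/2}|\tau|^{-1/2})$. The $TT^*$ argument then gives the following estimate.

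\begin{lemma}[Strichartz estimate]\label{lem:str}
Let $\lambda\geq100$, and let $Y$ have frequencies in $\frac\lambda2\leq|\xi|\leq2\lambda$. On any time interval containing $0$,
$$\|Y\|_{S_\lambda}:=\|Y\|_{L_\tau^\infty L^2_X}+\lambda^{-\frac34}\|Y\|_{L_\tau^4L_X^\infty}\ls\|Y(0)\|_{L^2}+\|(\pa_\tau+\D)Y\|_{L_\tau^1L_X^2}.$$
\end{lemma}

We also need boundary values of holomorphic functions; see \cite[Theorems 3.1.11 and 3.1.12]{Hor}. Suppose that $F$ is holomorphic off the real axis in a disc centered on that axis, and that $|F(z)|\leq B|\im z|^{-2}$. Its \emph{jump} is the distribution
\begin{equation}\label{jump}
J_f[F]:=\lim_{h\downarrow0}\frac1{2\pi i}\int f(E)\big(F(E+ih)-F(E-ih)\big)dE=\frac1\pi\iint\bar\pa\tilde f\;F\,dA.
\end{equation}
Here $\tilde f$ is any extension of the test function $f$ which is compactly supported in the disc and has $\bar\pa\tilde f=O(|\im z|^2)$. The jump vanishes if and only if $F$ extends holomorphically across the axis. Suppose that $f$ is supported in an interval of length $\rho/2$ and that $f^{(j)}=O(\rho^{-j})$. Taking $\tilde f(E+ih)=\chi(4h/\rho)\sum_{j\leq2}f^{(j)}(E)(ih)^j/j!$, we get
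\begin{equation}\label{localjump}
|J_f[F]|\ls B\rho^{-1}.
\end{equation}
This uses the bound on $F$ only in the concentric disc of radius $\rho$.

The last tool is a local version of de Branges' lemma on pairs of entire functions \cite{dB}. It is proved in Appendix \ref{app}.

\begin{lemma}[Two-function lemma]\label{lem:two}
Let $A\geq2$, and let $F_+,F_-$ be holomorphic in the unit disc with
$$|F_\pm(z)|\leq\frac{e^A}{|\im z|},\qquad\min\{|F_+(z)|,|F_-(z)|\}\leq\frac1{|\im z|}.$$
Then one of $F_\pm$ is bounded by $A^C$ on the disc $|z|\leq A^{-C}$, where $C$ is an absolute constant.
\end{lemma}

\section{Polynomial stability of the KdV flow}\label{sec:stab}

The aim of this section is the following estimate.

\begin{proposition}[Polynomial stability]\label{prop:stab}
There is an absolute constant $p\geq1$ such that if $\|w_1\|_{L^2},\|w_2\|_{L^2}\leq R$, then
$$\|\Phi_tw_1-\Phi_tw_2\|_{H^{-1}}\ls_R\la t\ra^p\|w_1-w_2\|_{H^{-1}}\qquad\textup{for all }t\in\R.$$
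\end{proposition}

In this section, implicit constants may depend on $R$, while $C$ and $c$ are absolute. Primes denote $x$-derivatives. We work with $q=-w/3$, which solves $\pa_tq=-q'''+6qq'$. The linearized equation and its adjoint are
\begin{equation}\label{lin}
\pa_tv=-v'''+6(qv)',
\end{equation}
\begin{equation}\label{adj}
\pa_tZ=-Z'''+6qZ'.
\end{equation}
The pairing $\int vZ\,dx$ is conserved, and if $Z$ solves \eqref{adj}, then $Z'$ solves \eqref{lin}.

\subsection{Reduction to a pointwise estimate}

\begin{lemma}[Pointwise estimate]\label{lem:point}
Let $q$ be a real Schwartz solution with $\|q\|_{L^2}\leq R$, and let $Z$ be a real Schwartz solution of \eqref{adj}. If $T\geq1$, $0\leq t_0\leq T$ and $K\geq K_0(R)$, then
$$\|Z(t_0)\|_{L^\infty}\ls(KT)^C\|Z(0)\|_{H^1}+K^{-\frac14}\|Z(t_0)\|_{H^1}.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:stab}, assuming Lemma \ref{lem:point}]
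Let $q$ and $Z$ be as in the lemma. Integration by parts gives
$$\frac d{dt}\int(Z')^2=6\int q'(Z')^2,\qquad\frac d{dt}\int qZ^2=-3\int q'(Z')^2+6\int q^2ZZ'.$$
Together with $\frac d{dt}\int Z^2=12\int qZZ'$, this yields
$$\frac d{dt}\int\big((Z')^2+Z^2+2qZ^2\big)dx=12\int(q+q^2)ZZ'\,dx.$$
By Lemma \ref{lem:known} $(2)$, $\int_0^T\|q+q^2\|_{L^2}dt\ls T$. Also, $|\int qZ^2|\leq R\|Z\|_{L^\infty}\|Z\|_{L^2}$. Hence, on $[0,T]$,
$$\|Z\|_{L_t^\infty H^1}\ls\|Z(0)\|_{H^1}+T\|Z\|_{L^\infty_{t,x}}.$$
We apply Lemma \ref{lem:point} with $K$ a large multiple of $T^4$ and absorb the last term. The result is $\|Z\|_{L_t^\infty H^1}\ls T^p\|Z(0)\|_{H^1}$ with $p$ absolute.

The same bound holds backward in time and from any initial time. By duality, solutions of \eqref{lin} satisfy $\|v(t)\|_{H^{-1}}\ls\la t\ra^p\|v(0)\|_{H^{-1}}$. For Schwartz $w_1,w_2$, the proposition follows by differentiating the flow along the segment joining them. The general case follows by density.
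\end{proof}

\subsection{Bounds for the Lax pair}
Since $q$ solves the KdV, the linear system
\begin{equation}\label{lax}
-\psi''+q\psi=z\psi,\qquad\pa_t\psi=(2q+4z)\psi'-q'\psi
\end{equation}
is compatible. A product $F$ of two of its solutions satisfies
$$F'''=4(q-z)F'+2q'F,\qquad\pa_tF=(2q+4z)F'-2q'F.$$
Adding these, we see that $F$ solves \eqref{adj}.

For $z\notin\R$, let $\kappa=\sqrt{-z}$ with $\re\kappa>0$. Let $\psi_\pm$ be the Jost solutions of \eqref{lax}, with $\psi_\pm\sim e^{\mp\kappa(x-4\kappa^2t)}$ as $x\to\pm\infty$. Their Wronskian $\mathcal W=\psi_+\psi_-'-\psi_+'\psi_-$ is nonzero and depends only on $z$. The resolvent of $L=-\pa_x^2+q(t)$ has the kernel
$$G(t;x,y)=\mathcal W^{-1}\psi_-(t,\min\{x,y\})\,\psi_+(t,\max\{x,y\}).$$
We write $g(t,x)=G(t;x,x)$, and we let $g_0=\frac1{2\kappa}$ be its value for $q=0$.

\begin{lemma}\label{lem:green}
Let $K\geq K_0(R)$, $|z|\leq3K$ and $h=|\im z|>0$. Then
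\begin{gather}
|G(t;x,y)|\ls K^{\frac12}h^{-1}e^{-ch|x-y|/\sqrt K},\label{CT}\\
\|g(t)-g_0\|_{L^2}\ls K^{\frac32}h^{-3},\qquad\|g(t)-g_0\|_{L^\infty}\ls K^{\frac54}h^{-\frac52}.\label{gg0}
\end{gather}
Moreover, if $\psi$ solves \eqref{lax} and $I$ is an interval of length $1/K$ containing $y$, then
\begin{equation}\label{growth}
|\psi(t,x)|\ls e^{CK^2(|t-t_0|+|x-y|)}\sup_I|\psi(t_0)|.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{CT} we use the Combes-Thomas argument \cite{CT}. Equip $H^1$ with the norm $\|f\|_K^2=\|f'\|_{L^2}^2+K\|f\|_{L^2}^2$, and $H^{-1}$ with the dual norm. Since $\int|q||f|^2\ls K^{-3/4}\|f\|_K^2$, the quadratic form of $L+K$ is comparable to $\|\cdot\|_K^2$. By the spectral theorem, $(L-z)^{-1}:H^{-1}\to H^1$ has norm $O(K/h)$.

Now $e^{ax}Le^{-ax}-L=2a\pa_x-a^2$. For $|a|=ch/\sqrt K$, this operator has norm $O(ch/K)$ from $H^1$ to $H^{-1}$. For small $c$, the conjugated resolvent therefore also has norm $O(K/h)$. A Dirac mass has $H^{-1}$ norm $O(K^{-1/4})$, and \eqref{CT} follows.

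The same bound holds for the free kernel $G_0$. Thus \eqref{gg0} follows from Young's inequality and the identity $g(t,x)-g_0=-\int G_0(x,y)q(t,y)G(t;y,x)\,dy$.

For \eqref{growth}, note that $\int_I|q-z|\leq4$. Hence, on $I$, the function $K^{-1}\psi'$ varies by at most $4K^{-1}\sup_I|\psi|$, so $\psi$ is nearly affine there. Let $\chi_I\geq0$ be a bump function adapted to $I$. It follows that the value of $|\psi|+K^{-1}|\psi'|$ at any point of $I$ is comparable to $\sup_I|\psi|$ and to $(K\int\chi_I|\psi|^2)^{1/2}$. Passing from one interval to the next gives the growth in $x$. The growth in $t$ follows from Gr\"onwall's inequality, because
$$\Big|\frac d{dt}\int\chi_I|\psi|^2\Big|=\Big|2\re\int\chi_I(2q+4z)\psi'\bar\psi+2\int q\,(\chi_I|\psi|^2)'\Big|\leq CK^2\int\chi_I|\psi|^2.\qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{lem:point}}
Fix $x_0\in\R$, put $g_*=g(t_0,x_0)$, and define the space-time Green's functions
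$$G_\pm(t,x):=\mathcal W^{-1}\psi_\mp(t_0,x_0)\,\psi_\pm(t,x).$$
Let $\mathsf c$ and $\mathsf s$ be the solutions of \eqref{lax} with $(\psi,\psi')=(1,0)$ and $(0,1)$ at $(t_0,x_0)$. They are entire in $z$ and real for real $z$. We have $G_--G_+=\mathsf s$, and so
\begin{equation}\label{product}
G_+G_-=g_*g,\qquad G_+^2+G_-^2=\mathsf s^2+2g_*g.
\end{equation}
Write $d=|x-x_0|$. When $\pm(x-x_0)\geq0$, we have $G_\pm(t_0,x)=G(t_0;x,x_0)$. Hence Lemma \ref{lem:green} gives, for $0\leq t\leq T$,
\begin{align}
|G_\pm(t,x)|&\ls h^{-1}e^{CK^2(T+d)}&&\textup{for all }x,\label{Gall}\\
|G_\pm(t,x)|&\ls h^{-1}e^{CK^2T-chd/\sqrt K}&&\textup{if }\pm(x-x_0)\geq0.\label{Gfar}
\end{align}

Choose a Gevrey cut-off $f_0$, supported in $[-2,2]$, with $f_0(0)=1$ and $|f_0^{(n)}|\leq B^{n+1}(n!)^2$ for some $B\geq1$. Following \cite{Dyn}, we extend it by
$$\tilde f_0(E+ih)=\sum_{n\geq0}f_0^{(n)}(E)\frac{(ih)^n}{n!}\chi\big(10B(n+1)h\big).$$
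Only the indices with $n+1\sim1/|h|$ contribute to $\bar\pa\tilde f_0$, and each contributes $O((n+1)^25^{-n})$. Set $f(E)=f_0(E/K)$ and $\tilde f(z)=\tilde f_0(z/K)$. Then $\tilde f$ is supported in $|z|<3K$, and with $h=|\im z|$,
\begin{equation}\label{dbar}
|\bar\pa\tilde f|\ls K^{-1}e^{-cK/h},\qquad\iint|\bar\pa\tilde f|\,h^{-r}dA\ls_rK^{1-r}.
\end{equation}
We define
$$\Lambda(t,x):=J_f\big[G_+(t,x)^2\big].$$
By \eqref{jump}, this is a superposition of squared solutions of \eqref{lax}, and hence a smooth solution of \eqref{adj}. At time $t_0$ it is close to a step function, as the next lemma shows.

\begin{lemma}[Kernel bounds]\label{lem:kernel}
There is a number $\beta=\frac12+O(K^{-3/4})$ such that $\Lambda_0:=\Lambda-\beta\mathbf 1_{x<x_0}$ satisfies
$$\|\Lambda_0(t_0)\|_{L^2}\ls K^{-\frac14},\qquad\sup_{0\leq t\leq T}\|\Lambda_0(t)\|_{L^2\cap L^\infty}\ls(KT)^C.$$
\end{lemma}

\begin{proof}
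\emph{Step 1. The time $t_0$.} Let $\beta=2J_f[g_*g_0]$. Since $g_0^2=-\frac1{4z}$, we have $J_f[g_0^2]=\frac14$. By \eqref{CT}, \eqref{gg0} and \eqref{dbar},
\begin{equation}\label{small}
|\beta-\tfrac12|+\big\|J_f[g_*(g(t)-g_0)]\big\|_{L^2\cap L^\infty}\ls K^{-\frac34}.
\end{equation}
The entire function $\mathsf s^2$ has no jump, so \eqref{product} gives
\begin{equation}\label{Lambda0}
\Lambda_0=\begin{cases}J_f[G_+^2]&\textup{if }x>x_0,\\-J_f[G_-^2]+2J_f[g_*(g-g_0)]&\textup{if }x<x_0.\end{cases}
\end{equation}
By \eqref{CT}, $\|G(t_0;\cdot,x_0)^2\|_{L^2}\ls K^{5/4}h^{-5/2}$. With \eqref{dbar} and \eqref{small}, this proves the first estimate.

\emph{Step 2. The far field.} We have $K/h+hd/\sqrt K\geq2\sqrt d$. Thus \eqref{Gfar} and \eqref{dbar} imply
$$|J_f[G_\pm(t,x)^2]|\ls e^{CK^2T-c\sqrt d}\qquad\textup{if }\pm(x-x_0)\geq0.$$
By \eqref{small} and \eqref{Lambda0}, the region $d\geq C(K^2T)^2$ contributes $O(1)$ to $\|\Lambda_0(t)\|_{L^2\cap L^\infty}$. It remains to prove
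\begin{equation}\label{near}
|\Lambda(t,x)|\ls(KT)^C\qquad\textup{for }d\leq C(K^2T)^2.
\end{equation}
From now on, such a point $(t,x)$ is fixed.

\emph{Step 3. The jump of $G_\pm$.} Let $m_\pm=\psi_\pm'/\psi_\pm$ at $(t_0,x_0)$. The Weyl matrix
$$\mathcal M=\frac1{m_--m_+}\begin{pmatrix}1&\frac12(m_++m_-)\\\frac12(m_++m_-)&m_+m_-\end{pmatrix}$$
is a matrix Herglotz function, so its jump is a positive semidefinite matrix measure \cite[Chapter 9]{Tes}. Write $\mathbf e=(1,0)$ and $\mathbf y=(\mathsf c,\mathsf s)(t,x)$. Since $\psi_\pm=\psi_\pm(t_0,x_0)(\mathsf c+m_\pm\mathsf s)$, we have
$$g_*=\mathbf e\cdot\mathcal M\mathbf e,\qquad g=\mathbf y\cdot\mathcal M\mathbf y,\qquad G_\pm=\mathbf e\cdot\mathcal M\mathbf y\mp\tfrac12\mathsf s.$$
The vector $\mathbf y$ is entire and real on the real axis. Hence $G_+$ and $G_-$ have the same jump $\nu$, which is a measure. By the Cauchy-Schwarz inequality, $|\nu|\leq\frac12(\mu_*+\mu)$, where $\mu_*$ and $\mu$ are the jumps of the Herglotz functions $g_*$ and $g$. By \eqref{CT},
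$$\mu([-3K,3K])\leq10K\im g\big|_{z=iK}\ls K^{\frac12},$$
and likewise for $\mu_*$. Therefore $\mathcal G(z):=\int_{[-3K,3K]}\frac{d\nu(E)}{E-z}$ satisfies $|\mathcal G|\ls K^{1/2}h^{-1}$. The functions $F_\pm:=G_\pm-\mathcal G$ have no jump, so they are holomorphic in $|z|<3K$.

\emph{Step 4. The near field.} By \eqref{product} and \eqref{CT},
$$\min\{|F_+|,|F_-|\}\leq|g_*g|^{\frac12}+|\mathcal G|\ls K^{\frac12}h^{-1}.$$
By \eqref{Gall}, $|F_\pm|\leq e^Ah^{-1}$ with $A\sim(KT)^6$. After dividing $F_\pm$ by a multiple of $K^{1/2}$, we can apply Lemma \ref{lem:two} on the unit disc around any $E\in[-2K,2K]$. It shows that on the disc of radius $\rho=A^{-C}$ around $E$, one of $G_\pm$ is $O(A^Ch^{-1})$.

Use a partition of unity to split $f$ into $O(K/\rho)$ pieces $f_j$ as in \eqref{localjump}. For each piece, \eqref{product} gives
$$J_{f_j}[G_+^2]=2J_{f_j}[g_*g]-J_{f_j}[G_-^2].$$
We apply \eqref{localjump} to the left side or to the right side, according to which of $G_\pm$ is controlled near the support of $f_j$. In both cases $|J_{f_j}[G_+^2]|\ls A^C$. Summing in $j$ proves \eqref{near}.
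\end{proof}

Now $Z'$ is a Schwartz solution of \eqref{lin}, and $\Lambda$ is a bounded solution of \eqref{adj} on $[0,T]\times\R$. Hence $\int Z'\Lambda\,dx$ is constant in time, that is,
$$\beta Z(t_0,x_0)+\int Z'\Lambda_0\,dx\Big|_{t=t_0}=\beta Z(0,x_0)+\int Z'\Lambda_0\,dx\Big|_{t=0}.$$
Lemma \ref{lem:point} follows from Lemma \ref{lem:kernel} and the Cauchy-Schwarz inequality. \qed

\section{Uniform bounds up to the critical time}\label{sec:uniform}

In this section, we show that the $L^2$ norm is almost conserved up to time $T$ if the datum has little mass at frequencies comparable to $T\ep^{-4}$ and above.

\begin{proposition}[Uniform bound for the $\textup{BBM}_\ep$]\label{prop:uniform}
There exist $\eta_0\in(0,1)$ and $N_0\geq1$ with the following property. Suppose that $0<\eta\leq\eta_0$, $N:=T\ep^{-3}\geq N_0$, and
\begin{equation}\label{hyp}
T^{\frac12}\Big\|\min\Big\{1,\frac{\ep^4|\xi|}T\Big\}^{\frac1{10}}\hat u_0\Big\|_{L^2}\leq\eta,\qquad T^{\frac12}\|u_0\|_{L^2}\leq\eta N^{\frac1{120}}.
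\end{equation}
Then
$$\sup_{|t|\leq T}\Big|\|u_\ep(t)\|_{L^2}^2-\|u_0\|_{L^2}^2\Big|\leq\frac{\eta^2}T.$$
\end{proposition}

\begin{proof}
Frequency truncation preserves \eqref{hyp}, so by Lemma \ref{lem:known} $(1)$ we may assume that $u_0\in H^\infty$. We pass to the solution $U$ of \eqref{BBM} given by \eqref{scaling}. Dyadic numbers will be taken from $N2^{\mathbb Z}$. Set
$$c_\mu:=\eta N^{-\frac12}\max\Big\{1,\frac N\mu\Big\}^{\frac1{10}},\qquad\delta:=N^{\frac1{120}}c_N.$$
By \eqref{hyp}, $\|U(0)\|_{L^2}\leq\delta$ and $\|\hat U(0)\|_{L^2(|\xi|\geq\mu)}\leq c_\mu$ for all $\mu>0$. We have to show that
\begin{equation}\label{goal}
\Big|\|U(\tau)\|_{L^2}^2-\|U(0)\|_{L^2}^2\Big|\leq c_N^2\qquad\textup{for }0\leq\tau\leq N.
\end{equation}

We use a continuity argument. Let $C_0$ be a large absolute constant. Assume that on an interval $[0,\tau_*]\subset[0,N]$,
\begin{equation}\label{boot}
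\begin{gathered}
\|U\|_{L^\infty L^2}\leq2\delta,\qquad\|U_{>N}\|_{L^\infty L^2}\leq C_0c_N,\\
\|U_\lambda\|_{S_\lambda}\leq C_0c_\lambda\quad\textup{for dyadic }N^{\frac34}\leq\lambda\leq N.
\end{gathered}
\end{equation}
We will improve all three bounds and prove \eqref{goal} on $[0,\tau_*]$. Implicit constants below may depend on $C_0$, and $\eta_0$ is chosen last.

\emph{Step 1. Normal form.} Let $a=(1-\chi(\xi_1))(1-\chi(\xi_2))$ and $b=an_1$. By \eqref{ndef},
\begin{equation}\label{bbound}
|b|\ls1,\qquad|b\,\omega(\xi_2)|\ls\frac1{|\xi_1|+|\xi_2|}.
\end{equation}
Write $\mathcal B=B_b(U,U)$ and $\mathcal C=B_b(U,\D(U^2))$. Since $B_a(U,U)=U_{>1}^2$, Lemma \ref{lem:nf} gives, for $N^{1/2}\leq\lambda\leq N$,
$$(\pa_\tau+\D)P_\lambda(U-\mathcal B)=-2\D P_\lambda(U_{\leq1}U_{>\lambda/8})+2P_\lambda\mathcal C.$$
By Bernstein's inequality, $\|U_{\leq1}\|_{L^\infty}\ls\delta$ and $\|P_\lambda\mathcal B\|_{S_\lambda}\ls(N/\lambda)^{1/4}\|P_\lambda\mathcal B\|_{L^\infty L^2}$. Hence Lemma \ref{lem:str} yields $\|U_\lambda\|_{S_\lambda}\leq\frac14C_0c_\lambda+C\mathcal E_\lambda$, where
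\begin{equation}\label{Elambda}
\mathcal E_\lambda:=\Big(\frac N\lambda\Big)^{\frac14}\|P_\lambda\mathcal B\|_{L^\infty L^2}+\frac{N\delta}\lambda\|U_{>\lambda/8}\|_{L^\infty L^2}+\|P_\lambda\mathcal C\|_{L^1L^2}.
\end{equation}

\emph{Step 2. The frequencies $N^{1/2}\leq\lambda\leq N^{3/4}$.} Here only the first bound in \eqref{boot} is used. By \eqref{bbound}, $|\hat{\mathcal B}|\ls\delta^2$, and for $|\xi|\sim\lambda$,
$$|\hat{\mathcal C}(\xi)|\ls\delta^2\int\frac{|\hat U(\xi_1)|}{\lambda+|\xi_1|}d\xi_1\ls\lambda^{-\frac12}\delta^3.$$
Thus $\mathcal E_\lambda\ls N^{1/2}\delta^2+N\delta^3\ls N^{1/40}c_N\leq c_\lambda$. It follows that $\|U_\lambda\|_{S_\lambda}\ls c_\lambda$ in this range as well.

\emph{Step 3. Consequences.} At each time and for every $\mu>0$,
\begin{equation}\label{tails}
\|\hat U\|_{L^2(|\xi|\geq\mu)}\ls c_\mu,\qquad\|\hat U\|_{L^r(|\xi|\leq\mu)}\ls\mu^{\frac1r-\frac12}c_\mu\quad(1\leq r\leq\tfrac32).
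\end{equation}
The first bound follows from \eqref{boot}, since $\delta\ls c_\mu$ for $\mu\ls N^{3/4}$. The second follows from the first by H\"older's inequality on dyadic shells, because $\frac1r-\frac12>\frac1{10}$. Splitting $\hat U$ at $|\xi|=\mu$ and using Young's inequality with $r=\frac43$ and $r=1$, we obtain
\begin{equation}\label{conv}
\big\||\hat U|*|\hat U|\big\|_{L^2(|\xi|\leq\mu)}\ls\mu^{\frac12}c_\mu^2.
\end{equation}
We also have, for dyadic $\mu\gtrsim N^{3/4}$,
\begin{equation}\label{L4}
\|U_{\leq\mu}\|_{L^4L^\infty}\ls N^{\frac12}\delta+\sum_{N^{1/2}\leq\lambda\leq\mu}\lambda^{\frac34}c_\lambda\ls\mu^{\frac34}c_\mu.
\end{equation}
Here the frequencies below $N^{1/2}$ and above $N$ are estimated by Bernstein's inequality, and the others by \eqref{boot} and Step 2.

\emph{Step 4. The frequencies $N^{3/4}\leq\lambda\leq N$.} By \eqref{bbound}, \eqref{tails} and \eqref{conv}, the first two terms in \eqref{Elambda} are bounded by
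$$\big((N\lambda)^{\frac14}c_\lambda+N^{\frac14}\delta\big)c_\lambda\ls\eta c_\lambda.$$
For the third term, note that $\mathcal C$ is the bilinear operator with symbol
$$\frac{i\,m(\xi_1)(1-\chi(\xi_2))}{3+\xi_1^2+\xi_1\xi_2+\xi_2^2},\qquad m(\xi):=(1-\chi(\xi))(\xi+\xi^{-1}),$$
applied to $(U,U^2)$. We write $\mathcal C=\sum_\mu\mathcal C_\mu$ by inserting the cut-offs
$$\chi(\xi_1/\mu)\chi(\xi_2/\mu)-\chi(2\xi_1/\mu)\chi(2\xi_2/\mu).$$
Only $\mu\geq\lambda/8$ contribute to $P_\lambda\mathcal C$. Such a cut-off, divided by $3+\xi_1^2+\xi_1\xi_2+\xi_2^2$, has a kernel of $L^1$ norm $O(\mu^{-2})$. The multiplier $m(\xi)\chi(\xi/2\mu)$ has a kernel of $L^1$ norm $O(\mu)$. Therefore
$$\mathcal C_\mu(X)=\iint k_\mu(y_1,y_2)\,U_{\leq2\mu}(X-y_1)\,(U^2)_{\leq2\mu}(X-y_2)\,dy_1dy_2,\qquad\|k_\mu\|_{L^1}\ls\mu^{-1}.$$
If $\mu\leq32N$, then \eqref{conv} and \eqref{L4} give
$$\|\mathcal C_\mu\|_{L^1L^2}\ls\mu^{-1}N^{\frac34}\|U_{\leq2\mu}\|_{L^4L^\infty}\|(U^2)_{\leq2\mu}\|_{L^\infty L^2}\ls N^{\frac34}\mu^{\frac14}c_\mu^3\ls\eta^2c_\mu.$$
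If $\mu>32N$, both inputs in $P_\lambda\mathcal C_\mu$ have frequencies larger than $2N$, so the first may be replaced by $U_{>N}$. Bernstein's inequality then gives
$$\|P_\lambda\mathcal C_\mu\|_{L^1L^2}\ls N\lambda^{\frac12}\mu^{-1}c_N\cdot\mu^{\frac12}c_N^2\leq\eta^2(N/\mu)^{\frac12}c_N.$$
Summing in $\mu$, we find that $\mathcal E_\lambda\ls\eta c_\lambda$. For small $\eta_0$, this improves the third bound in \eqref{boot}.

\emph{Step 5. The frequencies above $N$.} By \eqref{conv},
$$\|\D P_{>N}(U^2)\|_{L^1L^2}\ls N\sum_{\mu\geq N}\mu^{-\frac12}c_N^2\ls\eta c_N.$$
Since $e^{-\tau\D}$ is unitary, this improves the second bound in \eqref{boot}.

\emph{Step 6. The $L^2$ norm.} Let $V=U_{\leq N}$ and $W=U_{>N}$. By \eqref{tails} and the Hausdorff-Young inequality, $\|V\|_{L^r}\ls N^{\frac12-\frac1r}c_N$ for $3\leq r\leq\infty$. Hence
$$\Big|\int(U^3-W^3)\Big|\ls\|V\|_{L^3}^3+\|V\|_{L^\infty}\|W\|_{L^2}^2\ls N^{\frac12}c_N^3=\eta c_N^2.$$
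We have no bound for $\int W^3$, but we can bound its variation. We have
$$\frac d{d\tau}\int W^3=-3\int W^2\,\D\big(W+P_{>N}(W^2)+P_{>N}(V^2+2VW)\big).$$
The kernel of $\D$ is bounded, so $\D P_{>N}:L^1\to L^\infty$ has norm $O(1)$. On frequencies $|\xi|\geq N$, the operator $\D:L^2\to L^\infty$ has norm $O(N^{-1/2})$. Moreover, $\|V^2+2VW\|_{L^2}\ls N^{1/2}c_N^2$. It follows that
$$\Big|\frac d{d\tau}\int W^3\Big|\ls c_N^2\big(N^{-\frac12}c_N+c_N^2\big)\ls\frac{\eta c_N^2}N.$$
Since $\int\frac12U^2+\frac13U^3$ is conserved, $\|U\|_{L^2}^2$ varies by $O(\eta c_N^2)$ on $[0,\tau_*]$. For small $\eta_0$, this proves \eqref{goal} on that interval and improves the first bound in \eqref{boot}. By continuity, we may take $\tau_*=N$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Approximation of bounded solutions}
We first show that an $L^2$ bound is all that the comparison with the KdV requires.

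\begin{proposition}[Conditional approximation]\label{prop:cond}
If $\ep\in(0,1]$ and $\sup_{|t|\leq T}\|u_\ep(t)\|_{L^2}\leq R$, then
$$\|u_\ep(t)-w(t)\|_{H^{-1}}\ls_R\ep^{\frac15}\la t\ra^{p+1}\qquad\textup{for }|t|\leq T.$$
\end{proposition}

\begin{proof}
By the continuity of both flows, we may assume that $u=u_\ep$ is an $H^\infty$ solution, at the cost of replacing $R$ by $R+1$. Let $K=\ep^{-2/5}$, and set
$$a=\chi\Big(\frac{\xi_1}K\Big)\chi\Big(\frac{\xi_2}K\Big)-\chi\Big(\frac{\xi_1+\xi_2}K\Big),\qquad b=an_\ep,\qquad\tilde u=u_{\leq K}+B_b(u,u).$$
The symbol $a$ is supported in $|\xi_1+\xi_2|\leq4K$ and vanishes when $\max_j|\xi_j|\leq K/2$. It satisfies $|a|\ls\min\{1,|\xi_1|/K,|\xi_2|/K\}$. Hence
$$\frac{|a|}{|\xi_1\xi_2|}\ls\frac1{(K+|\xi_1|)(K+|\xi_2|)}.$$
By \eqref{ndef} and $\ep K\leq1$, this implies
$$|b|\ls K^{-2},\qquad\frac{|b\,\xi_2|}{\la\ep\xi_2\ra^2}\ls\frac1{K+|\xi_1|}.$$
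The Fourier transforms of $B_b(u,u)$ and $B_b(u,M_\ep\pa_x(u^2))$ are therefore $O(K^{-2})$ and $O(K^{-1/2})$, respectively. Both are supported in $|\xi|\leq4K$. Consequently,
\begin{equation}\label{Bsmall}
\|B_b(u,u)\|_{L^2\cap L^\infty}+\|\tilde u-u\|_{H^{-1}}\ls K^{-1},\qquad\big\|B_b(u,M_\ep\pa_x(u^2))\big\|_{H^{-1}}\ls K^{-\frac12}.
\end{equation}

Since $B_a(u,u)=u_{\leq K}^2-P_{\leq K}(u^2)$, Lemma \ref{lem:nf} shows that the residual $\mathcal F:=\pa_t\tilde u+\pa_x^3\tilde u+\pa_x(\tilde u^2)$ equals
$$(1-M_\ep)\pa_x\big(\pa_x^2\tilde u+u_{\leq K}^2\big)+\pa_x\big(\tilde u^2-u_{\leq K}^2\big)-2B_b\big(u,M_\ep\pa_x(u^2)\big).$$
Thus $\|\mathcal F\|_{H^{-1}}\ls\ep^2K^4+K^{-1}+K^{-1/2}\ls\ep^{1/5}$.

Fix $t\in[0,T]$, and consider the continuous path $t'\mapsto\Phi_{t-t'}\tilde u(t')$ on $[0,t]$. Since $\tilde u$ is smooth, we have $\tilde u(t'+r)-\Phi_r\tilde u(t')=r\mathcal F(t')+o(r)$ in $H^{-1}$. By Proposition \ref{prop:stab}, the upper right speed of the path in $H^{-1}$ is $O(\la t\ra^p\ep^{1/5})$. Hence
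$$\|\tilde u(t)-\Phi_t\tilde u(0)\|_{H^{-1}}\ls\la t\ra^{p+1}\ep^{\frac15}.$$
We conclude by \eqref{Bsmall} and one more application of Proposition \ref{prop:stab}.
\end{proof}

To pass from $H^{-1}$ to $L^2$, we use the conservation of $\|w\|_{L^2}$ in the form
\begin{equation}\label{upgrade}
\|u_\ep-w\|_{L^2}^2=\big(\|u_\ep\|_{L^2}^2-\|u_0\|_{L^2}^2\big)-2\int(u_\ep-w)w\,dx.
\end{equation}
From now on, we fix
$$s_0:=\frac1{300(p+1)}.$$
For $s\leq s_0$ we have $\gamma(s)\leq10s$, and so
\begin{equation}\label{s0}
\ep^{\frac15}\ep^{-(p+1)\gamma(s)}\leq\ep^{\frac1{10}}.
\end{equation}

\subsection{Uniform error estimate (Proof of Theorem \ref{thm2})}
Let $c_0=\eta_0^3$ and $T=\eta_0^{2/(1-2s)}T_*\geq c_0T_*$. This choice means that
$$T^{\frac12}R=\eta_0(T\ep^{-4})^s.$$
If $\ep$ is small in terms of $R$, then $\ep\leq T\leq\ep^{-\gamma(s)}\leq\ep^{-1}$.

We check \eqref{hyp} with $\eta=\eta_0$. The first condition holds because $\min\{1,y\}^{1/10}\leq y^s$ for $y>0$. The second holds because
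$$(T\ep^{-4})^s\leq\ep^{-5s}\leq\ep^{-\frac1{60}}\leq(T\ep^{-3})^{\frac1{120}}.$$
Proposition \ref{prop:uniform} now gives, for $|t|\leq T$,
$$\Big|\|u_\ep(t)\|_{L^2}^2-\|u_0\|_{L^2}^2\Big|\leq R^2(T\ep^{-4})^{-2s}\leq R^2\ep^{6s}.$$
In particular, $\|u_\ep(t)\|_{L^2}\leq2R$. By Proposition \ref{prop:cond} and \eqref{s0}, $\|u_\ep-w\|_{H^{-1}}\ls_R\ep^{1/10}$. Interpolation gives $\|u_\ep-w\|_{H^{-s}}\ls_R\ep^{s/10}$. The $L^2$ estimate then follows from \eqref{upgrade} and Lemma \ref{lem:known} $(3)$. \qed

\subsection{Breakdown (Proof of Theorem \ref{thm3})}
Let $\phi\in C_c^\infty((-1,1))$ be the square of a smooth real function, with $\int\phi=1$. Then $\int(\phi')^2/\phi<\infty$. Put $\Theta(y)=\int_{-\infty}^y\phi$ and $\alpha=\frac12\|\phi'\|_{L^2}^2$. We take $\varphi=-A\phi'$, where $A$ is a large absolute constant, and we choose $\ep_1$ after $A$. Until $A$ is fixed, all constants are independent of it.

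Set $N=T\ep^{-3}\geq\ep^{-2}$ and $\ell=A^2N$. The solution $U$ given by \eqref{scaling} has the datum
$$U(0,X)=\ep^2w_0(\ep X)-A\phi'(NX).$$
The first term has $H^1$ norm at most $1$. By conservation of the $H^1$ norm,
\begin{equation}\label{H1}
\sup_\tau\|U(\tau)\|_{L^2}\ls AN^{\frac12}.
\end{equation}

\emph{Step 1. A Riccati inequality.} Consider the plateau $\Gamma(X)=\Theta(NX)-\Theta(X/\ell-2)$, which has a steep left edge and a gentle right edge. We have
$$\Gamma-\Gamma''=\Gamma_1-N^2\phi'(NX),\qquad\Gamma_1:=\Gamma+\ell^{-2}\phi'(X/\ell-2).$$
As functions of $\sigma=\tau/N$, define
$$I=\frac1N\int U\,\Gamma_1\,dX,\qquad y=N\int U\phi'(NX)\,dX,\qquad\zeta=I-y.$$
Testing \eqref{BBM} against $\Gamma$ gives
$$\frac{d\zeta}{d\sigma}=N\int(U+U^2)\phi(NX)\,dX-\frac1\ell\int(U+U^2)\phi(X/\ell-2)\,dX.$$
The last term is $O(1)$ by \eqref{H1} and the choice of $\ell$. In the first term we use $U+U^2\geq\frac12U^2-\frac12$, together with the Cauchy-Schwarz bound $y^2\ls N\int U^2\phi(NX)\,dX$. This yields
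\begin{equation}\label{riccati}
\frac{d\zeta}{d\sigma}\geq cy^2-C.
\end{equation}
Initially, $y(0)=-2\alpha A+O(1)$. For small $\ep_1$ we also have $\|U(0)\|_{L^2}\leq2$, so that $|I(0)|\leq CAN^{-1/2}\leq1$. Thus $\zeta(0)\geq\alpha A$ if $A$ is large.

As long as $I\leq\alpha A/2$ and $\zeta\geq\alpha A$, we have $-y\geq\zeta/2$. For large $A$, \eqref{riccati} then gives $\frac{d\zeta}{d\sigma}\geq\frac c8\zeta^2$. If $I$ stayed below $\alpha A/2$, then $\zeta$ would blow up by the time $\sigma=8/(c\alpha A)$. This is impossible, since $U$ is global. Hence there is a time $\tau_*\ls N/A$ at which
\begin{equation}\label{mass}
\int U(\tau_*)\,\Gamma_1\,dX\geq\frac\alpha2AN.
\end{equation}

\emph{Step 2. The long wave.} Let $\Psi(x)=\Theta(x)-\Theta(\frac x{\ep\ell}-2)$. Comparing the two edges separately, we find that
$$\big\|\Gamma_1-\Psi(\ep(\cdot-\tau_*))\big\|_{L^2}\ls(\tau_*+\ep^{-1})^{\frac12}+\tau_*\ell^{-\frac12}\ls(N/A)^{\frac12}.$$
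By \eqref{H1}, replacing $\Gamma_1$ by $\Psi(\ep(\cdot-\tau_*))$ changes the left side of \eqref{mass} by $O(A^{1/2}N)$. We now fix $A$ so large that the new integral is at least $N$ and that $\tau_*\leq N$. In the variables of \eqref{BBMe}, with $t_*=\ep^3\tau_*\leq T$, this reads
\begin{equation}\label{mass2}
\int u_\ep(t_*)\Psi\,dx\geq T\ep^{-4}.
\end{equation}
Since $\|\Psi\|_{H^k}\ls_k(\ep\ell)^{1/2}\sim T^{1/2}\ep^{-1}$, the first bound in \eqref{explosion} follows.

\emph{Step 3. The flux through $[-1,1]$.} By \eqref{H1}, $\|u_\ep(t)\|_{L^2}\ls T^{1/2}\ep^{-3}$. We have $\Psi'\leq\phi$ and $\|\Psi'''-\phi''\|_{L^2}\ls(T\ep^{-2})^{-5/2}$. Using $T\geq\ep$, we obtain
$$\frac d{dt}\int u_\ep(\Psi-\ep^2\Psi'')\,dx=\int\big(u_\ep\Psi'''+u_\ep^2\Psi'\big)dx\leq C+C\int_{-1}^1u_\ep^2\,dx.$$
We integrate over $[0,t_*]$. Since $\|u_0\|_{L^2}\ls\ep^{-1}$, the boundary term at $t=0$ is $O(T^{1/2}\ep^{-2})$. The term $\ep^2\int u_\ep(t_*)\Psi''$ is $O(T^{1/2}\ep^{-1})$. These two terms and $CT$ are all $O(T\ep^{-3})$, which is negligible compared with \eqref{mass2}. The second bound in \eqref{explosion} follows. \qed

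\subsection{Optimal interval of validity (Proof of Theorem \ref{thm1})}
Assume $(b)$. It suffices to treat $T_\ep=T=C_1\ep^{-\gamma(s)}$ with $C_1\geq1$. Fix $u_0\in H^s$ and $\eta\in(0,\eta_0]$. With $y=\ep^4|\xi|/T$, we have
$$T^{\frac12}\min\{1,y\}^{\frac1{10}}=C_1^{\frac12-s}|\xi|^s\cdot y^{-s}\min\{1,y\}^{\frac1{10}}.$$
The last factor is at most $1$, and it tends to $0$ for each $\xi\neq0$ as $\ep\to0$. By dominated convergence, the first condition in \eqref{hyp} holds for small $\ep$. So does the second, because $T^{1/2}\ls\ep^{-1/60}$ and $N^{1/120}\geq\ep^{-1/40}$. Since $\eta$ is arbitrary, Proposition \ref{prop:uniform} shows that
$$\sup_{|t|\leq T}\Big|\|u_\ep(t)\|_{L^2}^2-\|u_0\|_{L^2}^2\Big|\to0.$$
By Proposition \ref{prop:cond} and \eqref{s0}, $\sup_{|t|\leq T}\|u_\ep-w\|_{H^{-1}}\to0$.

It remains to treat the last term in \eqref{upgrade}. We claim that $\|P_{>\lambda}w(t)\|_{L^2}\to0$ as $\lambda\to\infty$, uniformly in $\ep$ and $|t|\leq T$. For $s>0$, this follows from Lemma \ref{lem:known} $(3)$. For $s=0$, it follows from the compactness of $\{w(t):|t|\leq C_1\}$ in $L^2$. Hence $\int(u_\ep-w)w\,dx\to0$ uniformly, and $(a)$ follows.

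Conversely, suppose that $(b)$ fails, so that $T_\ep\ep^{\gamma(s)}\to\infty$ along a sequence $\ep\to0$. For $n\in\mathbb N$, let
$$\mathcal O_n=\Big\{u_0\in H^s:\sup_{0\leq t\leq T_\ep}\|u_\ep(t)\|_{L^2}>n\ \textup{ for some }\ep<\tfrac1n\Big\}.$$
This set is open by Lemma \ref{lem:known} $(1)$. To see that it is dense, take $w_0\in H^1$ and consider the data \eqref{baddata} with $T=T_\ep$ along the sequence. They converge to $w_0$ in $H^s$ by \eqref{pertsize}, and they eventually belong to $\mathcal O_n$ by Theorem \ref{thm3}.

By Baire's theorem, $\bigcap_n\mathcal O_n$ is residual in $H^s$. For every datum in this set,
$$\limsup_{\ep\to0}\sup_{|t|\leq T_\ep}\|u_\ep(t)\|_{L^2}=\infty,$$
while $\|w(t)\|_{L^2}$ is constant. Thus $(a)$ fails. This part of the proof is valid for all $0\leq s<\frac12$. \qed

\appendix

\section{Proof of the two-function lemma}\label{app}

We prove Lemma \ref{lem:two}. The functions $\log|F_\pm|$ are subharmonic, and $\log\frac1{|\im z|}$ is locally integrable. The mean value inequality on discs of radius $\frac12$ therefore gives $\log|F_\pm|\leq A+C$ for $|z|\leq\frac12$.

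Let $n$ be the least integer with $(\frac23)^{n/2}(A+C)\leq1$, so that $n\ls\log A$. Set
$$r_k=\frac{10^{-k}}2,\qquad v_\pm=\log^+\frac{r_n|F_\pm|}{100},\qquad a_\pm(k)=\max_{|z|\leq r_k}v_\pm.$$
The functions $v_\pm$ are subharmonic and nonnegative, and $a_\pm(0)\leq A+C$. By hypothesis, they cannot both be positive at a point where $|\im z|\geq r_n/100$.

Let $k<n$. The strip $|\im z|<r_n/100$ covers less than $\frac1{100}$ of the circle $|z|=r_k$. Hence one of $v_\pm$ is positive on at most $\frac{101}{200}$ of that circle. For points with $|z|\leq r_{k+1}$, the normalized Poisson kernel of the circle is at most $\frac{11}9$. For the sign in question, we get
$$a_\pm(k+1)\leq\frac{11}9\cdot\frac{101}{200}\,a_\pm(k)\leq\frac23a_\pm(k).$$
Both sequences $a_\pm$ are nonincreasing, and one of the two signs is selected at least $n/2$ times. For that sign, $a_\pm(n)\leq1$. This means that $|F_\pm|\leq100e/r_n$ on $|z|\leq r_n$. Since $r_n\geq A^{-C}$, the lemma follows. \qed

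\end{document}
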